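\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
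\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Simultaneous level raising and lowering on the eigencurve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the new locus of the cuspidal eigencurve, for any finite set of
auxiliary primes and with no hypothesis on $p$ or on the residual Galois
representation. It is the Zariski closure of the classical new points,
together with at most one explicit Eisenstein point. That point can appear
only when there are at least two auxiliary primes and no other tame level,
and we give an example where it does. More generally, we find components
through a given point which are special at a prescribed set of primes. This
proves Paulin's level raising and level lowering conjectures at every point
with irreducible Galois representation.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be any prime, $N$ a positive integer prime to $p$, and $L$ a
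squarefree integer prime to $Np$. Write $D(N,L)$ for the reduced eigencurve
of tame level $\Gamma_1(N)\cap\Gamma_0(L)$, formed with the Hecke operators at
all primes not dividing $N$, and put $D(N)=D(N,1)$. Let $D^0(N,L)$ be the
cuspidal eigencurve inside $D(N,L)$. We compare two closed subsets of it. The
first, $D^0(N,L)^{\new}$, consists of the points arising from an
overconvergent eigenform which is killed, for each prime $l\mid L$, by both
trace maps to level $\Gamma_1(N)\cap\Gamma_0(L/l)$. The second, $Z(N,L)$, is
the Zariski closure of the classical cuspidal points which are new at every
$l\mid L$.

\begin{thmA}
Let $L>1$.
\begin{enumerate}
\item If $L$ is prime, or if $N>1$, then $D^0(N,L)^{\new}=Z(N,L)$, and this
space is equidimensional of dimension $1$.
\item If $N=1$ and $L$ has $r\ge2$ prime factors, then
$D^0(1,L)^{\new}$ is either $Z(1,L)$ or $Z(1,L)\cup\{\xi_L\}$, where $\xi_L$
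is the Eisenstein point with
\[
(T_q,U_p,U_l)=
\begin{cases}
(1+q,\ p,\ 1)&\text{in weight $2$, if $r$ is even,}\\
(1+q^{-1},\ 1,\ l^{-1})&\text{in weight $0$, if $r$ is odd.}
\end{cases}
\]
\item The exception cannot be removed: for $p=3$, the point $\xi_{10}$ is an
isolated point of $D^0(1,10)^{\new}$.
\end{enumerate}
\end{thmA}

Newton \cite{N1} proved this when $L$ is prime, on the part of the eigencurve
where the residual Galois representation is irreducible. When $L$ has an odd
number of prime factors, $Z(N,L)$ is the image of Chenevier's $p$-adic
Jacquet--Langlands map \cite{Ch1} for the definite quaternion algebra of
discriminant $L$. So Theorem A describes the whole of that image, away from
$\xi_L$, by the vanishing of traces.

We deduce Theorem A from a statement which raises and lowers the level at the
same time. For a $\overline{\Q}_p$-point $x$ of an eigencurve, let $\rho_x$ be
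its semisimple $p$-adic Galois representation and $N(\rho_x)$ the prime-to-$p$
conductor of $\rho_x$. Let $\Sigma(x)$ be the set of primes $l\ne p$ at which
the restriction of $\rho_x$ to a decomposition group has the form
$\chi\oplus\chi\epsilon$. Here $\epsilon$ is the cyclotomic character and
$\chi$ may be ramified. Call an irreducible component of an eigencurve
\emph{special at $l$} if its generic Galois representation has non-zero
monodromy at $l$. For $l\notin\Sigma(x)$, the representation $\rho_x$ decides
whether a component through $x$ is special at $l$. At the primes of
$\Sigma(x)$ we can choose.

\begin{thmB}
Let $x$ be a point of $D(N)$ which is not an ordinary Eisenstein point of
weight two, and let $\Delta$ be a finite subset of $\Sigma(x)$. If $\rho_x$ is
a twist of $1\oplus\epsilon$, assume that
$|\Delta|\equiv v_p(U_p(x))\pmod 2$. Put
$M=\lcm\bigl(N(\rho_x),\prod_{l\in\Delta}l\bigr)$. Then $x$ lies on an
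irreducible component of $D(M)$ which is special at every prime of $\Delta$
and at no other prime of $\Sigma(x)$.
\end{thmB}

If $\rho_x$ is irreducible there is no hypothesis to check. Such a point
therefore occurs at tame level $N(\rho_x)$, and any $r$ primes of $\Sigma(x)$
give $2^r$ distinct components through it. The existence of a special and a
principal series component through $x$, for one prime $l\in\Sigma(x)$, was
conjectured by Paulin \cite{P2}. He proved it using Emerton's local--global
compatibility theorem \cite{Em2}, assuming that $\rho_x$ is irreducible
locally at $p$, with further conditions on the weights and on the residual
representation. Majumdar \cite{Ma} showed that level lowering fails at the
critical Eisenstein series of weight two and prime tame level. This is a case
where our parity condition is violated.

Newton has also proved level raising at one prime for definite quaternion
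algebras, away from certain Eisenstein points \cite{N2,N4}. For irreducible
residual representations he obtained level lowering and further level raising
results from the completed cohomology of Shimura curves \cite{N3}. To treat
several primes by the method of Diamond and Taylor \cite{DT} one needs Ihara's
lemma for Shimura curves with arbitrary level at $p$, which Manning and
Shotton \cite{MS} proved under a large image hypothesis.

Our proof uses neither Shimura curves nor any form of Ihara's lemma. From
\cite{N1} we take the idea of deducing equidimensionality from the structure
of the new part of completed homology over an Iwasawa algebra, but we localise
at a prime of characteristic zero. The reduction of the modular curve at $l$
then shows that the level raising function and the monodromy form an exact
pair of zero divisors (compare \cite{HS}) on a summand of completed homology.
This refines the argument behind Mazur's principle \cite{Ri,Em2,N3}. Exactness
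passes to cokernels of injections, and that is what allows an induction on the
number of primes. Points with $\rho_x$ reducible need a separate argument,
which uses the Wiles--Lenstra criterion at an Eisenstein point in the manner
of \cite{CE,WWE,BDP}.

We write $G_l\supset I_l$ for decomposition and inertia groups in $G_\Q$, and
$\Phi_l\in G_l$ for a geometric Frobenius element. For $l\ne p$ we fix
$\sigma_l\in I_l$ which generates the quotient $\Z_p(1)$. Galois
representations are normalised so that $\Phi_q$ has characteristic polynomial
$X^2-T_qX+qS_q$ at good primes $q$, and for a character $\chi$ of finite order
we write $\chi(q)=\chi(\Phi_q)$. The coefficient field $E$ is a finite
extension of $\Q_p$, enlarged when necessary, with ring of integers $\OO$.

\section{Completed homology}

Fix $N$ and $L$. For $L'\mid L$ and $n\ge2$, let $Y_n(L')$ be the open modular
curve classifying elliptic curves with a point of order $N$, a cyclic subgroup
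of order $L'$ and a basis of the $p^n$-torsion. Let $K$ be the kernel of
$\GL_2(\Z_p)\to\GL_2(\Z/p^2)$, and put $\Lambda=\OO[[K]]$.

\begin{definition}
We set $H(L')=\varprojlim_n H^1(Y_n(L')_{\overline{\Q}},\OO)$, the limit being
taken along trace maps. We let $\T=\varprojlim_n\T_n$, where $\T_n$ is the
$\OO$-algebra of endomorphisms of $H^1(Y_n(L)_{\overline{\Q}},\OO)$ generated
by the $T_q$ and $S_q$ with $q\nmid NLp$.
\end{definition}

By Poincar\'e duality $H(L')$ is the completed Borel--Moore homology of
\cite{Em1,N1}. It carries commuting actions of $\T$, $G_\Q$ and
$\GL_2(\Q_p)$. The ring $\T$ is Noetherian and carries a continuous
two-dimensional pseudo-representation $(\tr,\det)$ of $G_\Q$. The
Eichler--Shimura relation and the Chebotarev density theorem give
\begin{equation}\label{ES}
g^2-\tr(g)g+\det(g)=0\quad\text{on $H(L')$, for all $g\in G_\Q$.}
\end{equation}
For any prime $l\ne p$ put
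\[
\theta_l=\tr(\Phi_l)^2-l^{-1}(l+1)^2\det(\Phi_l).
\]
If $\Phi_l$ has eigenvalues $\alpha$ and $\beta$, then
$\theta_l=(\beta-l\alpha)(\beta-l^{-1}\alpha)$. For $l\nmid NL'p$, the
elements $\det(\Phi_l)$ and $\theta_l$ act on $H(L')$ as $lS_l$ and
$T_l^2-(l+1)^2S_l$.

Each geometric component of $Y_{n+1}(L')$ has degree divisible by $p$ over its
image in $Y_n(L')$. Hence
\begin{equation}\label{H0}
\varprojlim_n H^0(Y_n(L')_{\overline{\Q}},\OO)=0.
\end{equation}
The space $Y=Y_2(L')(\C)$ has the homotopy type of a finite graph. So there is
a complex $\Lambda^a\to\Lambda^b$ of free right $\Lambda$-modules whose tensor
product with any left $\Lambda$-module $W$ computes $H^*(Y,W)$. By Shapiro's
lemma and \eqref{H0}, this complex is a resolution of $H(L')$. We obtain Hecke
equivariant isomorphisms
\begin{equation}\label{tensor}
H(L')\otimes_\Lambda W=H^1(Y,W),\qquad \Tor_1^\Lambda(H(L'),W)=H^0(Y,W).
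\end{equation}
In particular $H(L)$ surjects onto the cohomology at each finite level, so it
is a faithful $\T$-module.

Now fix a continuous $\OO$-algebra homomorphism $\T\to E$, with kernel $\p$,
whose Galois representation $\rho:G_\Q\to\GL_2(E)$ is absolutely irreducible.
Nothing is assumed about the reduction of $\rho$.

\begin{lemma}\label{flat}
Let $L'\mid L$.
\begin{enumerate}
\item $H(L')_\p$ is a flat $\Lambda$-module.
\item If $l$ divides $L/L'$, then $\theta_l$ is injective on $H(L')_\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a prime $q\nmid NLp$ with $\theta_q\notin\p$. Otherwise the
semisimple representation $\mathrm{ad}\,\rho$ would have trace
$2+\epsilon+\epsilon^{-1}$. This would give $\rho\cong\rho\otimes\epsilon$,
which is impossible on determinants. On $H^0(Y_n(L')(\C),\OO)$ we have
$T_q=(q+1)s$ and $S_q=s^2$ for a permutation $s$ of the components, so
$\theta_q=0$ there. It follows that $\theta_q$ kills $H^0(Y,W)$ for finite
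$W$, and then for finitely generated $W$ by passing to inverse limits. The
first part now follows from \eqref{tensor}.

For the second part, choose $g$ in the commutator subgroup of $G_\Q$ with
$c=\tr(g)-2\notin\p$. Such a $g$ exists, since otherwise that normal subgroup
would act unipotently, hence trivially, on $\rho$. The element $c$ vanishes on
Eisenstein eigensystems. By the Weil bound, $\theta_l$ does not vanish on any
cuspidal eigensystem of weight two and level prime to $l$. The module
$H^1(Y_n(L')_{\overline{\Q}},\OO)$ is torsion free and becomes semisimple over
$\T$ after inverting $p$, so $c$ kills the kernel of $\theta_l$ on it. The
same then holds on $H(L')$, and $c$ is a unit in $\T_\p$.
\end{proof}

Let $A$ be the completion of $\T_\p$. It is faithfully flat over $\T_\p$. By
\eqref{ES}, the map $g\mapsto\tr(g)-g=\det(g)g^{-1}$ reverses products as a
map to endomorphisms of $H(L')$. This is the polarised Cayley--Hamilton
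identity, so $A[G_\Q]$ acts on $H(L')\otimes_\T A$ through its Cayley--Hamilton
quotient. Since $A$ is Henselian and $\rho$ is absolutely irreducible, that
quotient is $M_2(A)$ \cite[Theorem 2.22]{Ch2}. We get a lift
$\rho_A:G_\Q\to\GL_2(A)$ of $\rho$ and, by Morita equivalence, a decomposition
\begin{equation}\label{morita}
H(L')\otimes_\T A=\rho_A\otimes_A M(L'),\qquad
M(L')=\Hom_{A[G_\Q]}(\rho_A,H(L')\otimes_\T A).
\end{equation}
Each $M(L')$ is flat over $\Lambda$ by Lemma \ref{flat}. Generators of $H(L)$
over $\Lambda$ give an embedding $\T\hookrightarrow H(L)^b$. Therefore $A$,
and with it $M_2(A)$, acts faithfully on $H(L)\otimes_\T A$.

\section{Non-optimal levels}

Let $l\mid L$ and $L'\mid L/l$. Let $\pi_1,\pi_2:Y_n(L'l)\to Y_n(L')$ be the
maps which respectively forget and divide by the subgroup of order $l$. They
give a map $i=\pi_1^*+\pi_2^*:H(L')^2\to H(L'l)$. We first record what the
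theory of vanishing cycles gives in the limit; compare \cite[\S2]{N3}.

\begin{proposition}\label{cycles}
The group $I_l$ acts on $H(L'l)$ through $\Z_p(1)$, and $\NN=\sigma_l-1$
satisfies $\NN^2=0$ and $\NN\Phi_l=l\Phi_l\NN$. There is a
$\T[\Phi_l]$-linear isomorphism $j:\ker\NN/\im\NN\to H(L')^2$ such that
\[
j\circ i=\begin{pmatrix}1&\Phi_l\\ \Phi_l&S_l\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
Write $Y_n=Y_n(L')$ and $Y'_n=Y_n(L'l)$, and use their models over $\Z_l$
\cite{DR}. The first is smooth. The second is regular, and its special fibre
consists of two copies of that of $Y_n$, crossing transversally at the
supersingular points. In the compactifications the cusps lie in the smooth
locus and are \'etale over $\Z_l$, so they contribute no vanishing cycles. Let
$Q_n$ be the module of $\OO$-valued functions on the supersingular points. The
special fibre is affine and so has no $H^2$. The specialisation and
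normalisation sequences, with coefficients in $\OO$, are therefore
\begin{gather*}
0\to H^1(Y'_{n,\bar s})\to H^1(Y'_{n,\bar\eta})\to Q_n(-1)\to0,\\
H^0(Y_{n,\bar s})^2\to Q_n\to H^1(Y'_{n,\bar s})\to H^1(Y_{n,\bar s})^2\to0 .
\end{gather*}
By the Picard--Lefschetz formula \cite[XIII, XV]{SGA}, for $\sigma\in I_l$ the
endomorphism $\sigma-1$ is, up to a fixed sign, the composite
\[
H^1(Y'_{n,\bar\eta})\to Q_n(-1)\to Q_n\to H^1(Y'_{n,\bar s})\to
H^1(Y'_{n,\bar\eta}).
\]
Since the model is regular, the second arrow is multiplication by the image of
$\sigma$ in $\Z_p(1)$.

The transition maps in $n$ are finite \'etale over $\Z_l$, so all of this is
compatible with traces. The modules are compact, so the sequences stay exact
in the limit, and the $H^0$ term disappears by \eqref{H0}. Thus
$\ker\NN=\varprojlim H^1(Y'_{n,\bar s})$ and $\im\NN=\varprojlim Q_n$, and
restriction to the two copies gives the isomorphism $j$. It is continuous and
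commutes with the $T_q$ and $S_q$, so it is $\T$-linear.

The two copies are the images of $C\mapsto(C,\ker F)$ and
$C\mapsto(C^{(l)},\ker V)$. On the first, $\pi_1$ is the identity and $\pi_2$
is the Frobenius morphism. On the second, $\pi_1$ is the Frobenius morphism
and $\pi_2$ multiplies the level structure by $l$. This gives the matrix.
\end{proof}

For the rest of this section assume that, for every $l\mid L$, the
representation $\rho$ is unramified at $l$ and $\theta_l\in\p$. The
eigenvalues of $\rho(\Phi_l)$ then have ratio $l$. By Hensel's lemma there is
a basis of $\rho_A$, depending on $l$, in which $\Phi_l$ is diagonal with
entries $\alpha_l,\beta_l$, where $\beta_l\equiv l\alpha_l$ modulo the maximal
ideal. Both $1-l$ and $\alpha_l-l\beta_l$ are units of $A$, because its
residue field has characteristic zero. By faithfulness the relation
$\NN\Phi_l=l\Phi_l\NN$ holds in $M_2(A)$, and it forces
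\[
\rho_A(\sigma_l)-1=\begin{pmatrix}0&v_l\\0&0\end{pmatrix},\qquad
u_lv_l=0,\qquad\text{where } u_l=\beta_l-l\alpha_l .
\]
Note that $u_l$ is a unit multiple of $\theta_l$.

\begin{definition}
An $A$-module $X$ is \emph{exact at $l$} if $X[u_l]=v_lX$ and $X[v_l]=u_lX$,
where brackets denote kernels.
\end{definition}

This says that the periodic complex on $X$ with differentials $u_l$ and $v_l$
is acyclic. So if two terms of a short exact sequence are exact at $l$, the
third is too.

The degeneracy maps and their traces are Galois equivariant, so they induce
maps between the modules $M(L')$. Those at different primes commute. Let
$e_l$ be the idempotent $1-(l+1)^{-1}\pi_1^*\pi_{1*}$ at level $L'l$. Its
kernel is the image of $\pi_1^*$.

\begin{lemma}\label{oneprime}
The module $X=e_lM(L'l)$ is exact at $l$. There is an isomorphism
$X/v_lX\cong M(L')$ which commutes with $A$, with $\Lambda$ and with the $e_m$
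for primes $m\mid L'$.
\end{lemma}

\begin{proof}
Drop the subscript $l$, and put $M_0=M(L')$ and $M_1=M(L'l)$. We have $vM_0=0$
since $H(L')$ is unramified at $l$, and $S=\alpha\beta/l$ on $M_0$. By
\eqref{morita},
\[
(\ker\NN/\im\NN)\otimes_\T A=M_1/vM_1\oplus M_1[v],
\]
with $\Phi$ acting by $\alpha$ on the first summand and by $\beta$ on the
second. As $\alpha-\beta$ is a unit, $j$ splits into isomorphisms
$j_\alpha:M_1/vM_1\to M_0^2$ and $j_\beta:M_1[v]\to M_0^2$ with
\[
j_\alpha\circ i=\begin{pmatrix}1&\alpha\\ \alpha&S\end{pmatrix},\qquad
j_\beta\circ i=\begin{pmatrix}1&\beta\\ \beta&S\end{pmatrix}.
\]
The second determinant is $\beta(\alpha-l\beta)/l$, a unit. So $i$ maps
$M_0^2$ isomorphically onto $M_1[v]$, and $f=e\pi_2^*$ is an isomorphism
$M_0\to X[v]$.

Define $g:M_1\to M_0$ by composing $j_\alpha$ with
$(y_1,y_2)\mapsto l\alpha^{-1}(y_2-\alpha y_1)$. It is surjective, with kernel
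$vM_1+\pi_1^*M_0$. It therefore induces the required isomorphism
$X/vX\to M_0$. Moreover
\[
gf=g\pi_2^*=l\alpha^{-1}(S-\alpha^2)=u .
\]
Let $y\in X$. Then $uy\in X[v]$, so $uy=f(z)$ for some $z\in M_0$. Applying
$g$ gives $ug(y)=uz$, and so $z=g(y)$ by Lemma \ref{flat}(2). Thus $fg=u$ on
$X$. It follows that $X[u]=\ker(g|_X)=vX$ and $uX=f(M_0)=X[v]$.
\end{proof}

From now on $e=\prod_{l\mid L}e_l$, acting at level $L$. For $d\mid L$, let
$\ai_d\subset\p$ be the ideal of $\T$ generated by the $\theta_l$ for
$l\mid d$, and by the elements $\tr(g\sigma)-\tr(g)$ for $g\in G_\Q$,
$\sigma\in I_l$ and $l\mid L/d$. The next result takes the place of the
freeness theorem of \cite{N1}.

\begin{theorem}\label{newflat}
For every $d\mid L$, the $\Lambda$-module $eH(L)_\p/\ai_d\,eH(L)_\p$ is flat.
\end{theorem}

\begin{proof}
Put $P=eM(L)$. For disjoint sets $I,J$ of primes dividing $L$, let $P_{I,J}$
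be the quotient of $P$ by the $u_l$ for $l\in I$ and the $v_l$ for $l\in J$.
We claim that $P_{I,J}$ is flat over $\Lambda$, and exact at every $l\mid L$
outside $I\cup J$.

We use induction on $|I|$. Let $L'$ be the product of the primes of $L$
outside $J$. Repeated use of Lemma \ref{oneprime} identifies
$P_{\emptyset,J}$ with $(\prod_{l\mid L'}e_l)M(L')$. This is a direct summand
of $M(L')$, and of $e_lM(L')$ for each $l\mid L'$, so the claim holds for it.

Suppose the claim holds for $I$ and all $J$, and let $m\mid L$ be a prime
outside $I\cup J$. Exactness of $P_{I,J}$ at $m$ gives short exact sequences
\begin{gather*}
0\to P_{I,J\cup\{m\}}\xrightarrow{\ u_m\ }P_{I,J}\to P_{I\cup\{m\},J}\to0,\\
0\to P_{I\cup\{m\},J}\xrightarrow{\ v_m\ }P_{I,J}\to P_{I,J\cup\{m\}}\to0.
\end{gather*}
The first shows that $P_{I\cup\{m\},J}$ is exact at the remaining primes. The
second exhibits it as the kernel of a surjection of flat modules, so it is
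flat. This proves the claim.

Now let $I$ and $J$ be the sets of primes dividing $d$ and $L/d$. Since
$\rho_A(G_\Q)$ spans $M_2(A)$, the ideal $\ai_dA$ is generated by the $u_l$
for $l\in I$ and the $v_l$ for $l\in J$. So the module in the statement
becomes $\rho_A\otimes_AP_{I,J}$ after the faithfully flat base change
$\T_\p\to A$, which commutes with $\Tor^\Lambda$.
\end{proof}

\section{Components of eigencurves}\label{components}

We recall some standard facts \cite{CM,Bu,Ch1}. The curve $D(M)$ is
equidimensional of dimension $1$, and classical points of small slope are
Zariski dense in it. A point $x$ is determined by the pair $(\rho_x,U_p(x))$.
If $M\mid M'$, then $D(M)$ is a union of irreducible components of $D(M')$. By
a \emph{component} we mean an irreducible component of some $D(M)$. A
component is either cuspidal or an ordinary Eisenstein family, and the latter
are \'etale over weight space. If $\chi$ has finite order and is unramified at
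$p$, then the twist $(\rho,U_p)\mapsto(\rho\otimes\chi,\chi(p)U_p)$ takes
components to components.

Let $Z$ be a component and $l\ne p$. By \cite{P1} (see also
\cite[\S7.8]{BC}), the restriction of the pseudo-representation to $I_l$ is
constant on $Z$. If $Z$ is special at $l$, then $\rho_x|_{G_l}$ has
semisimplification of the form $\chi\oplus\chi\epsilon$ for every $x\in Z$; in
particular $\theta_l=0$ on $Z$. If $Z$ is not special at $l$, then no $\rho_x$
with $x\in Z$ has monodromy at $l$. So the conductor $N(Z)$ of the generic
representation satisfies, for every $x\in Z$,
\begin{equation}\label{conductor}
N(Z)=\lcm\Bigl(N(\rho_x),\prod_{l\in\Sigma(x),\ Z\text{ special at }l}l\Bigr).
\end{equation}
A classical cuspidal point has $\Sigma(x)=\emptyset$, so all such points of
$Z$ have conductor $N(Z)$. We have $Z\subset D(M)$ if and only if
$N(Z)\mid M$. Forgetting the $U_l$ for $l\mid L$ gives a finite map
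$D(N,L)\to D(NL)$. Its image $\Dbar(N,L)$ is the union of the components of
$D(NL)$ whose determinant is unramified at the primes of $L$.

We shall also use Stevens's construction of $\Dbar(N,L)$ by overconvergent
cohomology \cite{PS,Be,Ha}. Let $\Gamma=\Gamma_1(N)\cap\Gamma_0(Lp)$. Let $U$
be an affinoid disc in weight space with parameter $t$, and let $\DD_U$ be the
module of $\OO(U)$-valued locally analytic distributions on $\Z_p$, with its
usual action of the Iwahori subgroup. We index its fibres $\DD_\kappa$ by the
weight of the corresponding modular forms. Given $h$, and after shrinking $U$
about its centre, the cochain complex of $\Gamma$ with values in $\DD_U$ has a
slope $\le h$ decomposition for $U_p$. Put
\[
\HH=H^1(\Gamma,\DD_U)^{\le h}.
\]
We have $H^0(\Gamma,\DD_\kappa)=0$, as no non-zero distribution is translation
invariant, and there is no cohomology above degree one. So $\HH$ is finite
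projective over $\OO(U)$, with fibres $H^1(\Gamma,\DD_\kappa)^{\le h}$. In
weight $k\ge2$ and slope less than $k-1$ these fibres are classical, by
Stevens's control theorem. The Eichler--Shimura isomorphism and the comparison
theorem of \cite{Ch1} then identify $\Dbar(N,L)$ with the reduced eigencurve
attached to the modules $\HH$. Write $\tau$ for the number of divisors.
Counting oldforms shows that the generic rank of $\HH$ on a component $Z$ is
\begin{equation}\label{rank}
2\tau(NL/N(Z))\ \text{ if $Z$ is cuspidal},\qquad
\tau(NL/N(Z))\ \text{ if $Z$ is Eisenstein.}
\end{equation}

\begin{proposition}\label{irreducible}
Theorem B holds when $\rho_x$ is irreducible.
\end{proposition}

\begin{proof}
Choose a component $Z_0$ through $x$. Let $L$ be the product of the primes of
$\Sigma(x)$ which belong to $\Delta$ or divide $N(Z_0)$. After twisting by a
character ramified only at these primes, we may assume that $\rho_x$ is
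unramified at each of them. Replace $N$ by the prime-to-$L$ part of $N(Z_0)$.
Then no prime of $\Sigma(x)$ divides $N$, and $x\in\Dbar(N,L)$ by
\eqref{conductor}. Choose $U$ centred at the weight of $x$, and
$h\ge v_p(U_p(x))$.

Let $Y=Y_2(L)(\C)$. By \eqref{tensor}, $\T$ acts on $H^1(Y,W)$ functorially in
$W$. It also commutes with $\GL_2(\Q_p)$ on $H(L)$. So it commutes with
restriction, corestriction and conjugation, and hence with $U_p$. Now
$H^1(\Gamma,\DD_U)$ is the space of invariants of a finite group in
$H^1(Y,\DD_U)$. Therefore $\HH$ is a direct summand of
$H(L)\otimes_\Lambda\DD_U$, compatibly with $\T$, $\OO(U)$ and $e$. The action
of $\T$ on $\HH$ is continuous, because $\Lambda$ acts continuously on $\DD_U$
and the slope projector is continuous on cochains. So $\T$ acts through the
affinoid Hecke algebra of $\HH$, and its pseudo-representation induces the one
on the eigencurve. In particular $x$ defines a prime $\p$ of $\T$ to which
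Theorem \ref{newflat} applies.

Put $d=\prod_{l\in\Delta}l$. Multiplication by $t$ is injective on $\DD_U$. By
Theorem \ref{newflat} it is injective on
$(eH(L)_\p/\ai_d\,eH(L)_\p)\otimes_\Lambda\DD_U$. It is therefore injective on
the direct summand $(e\HH/\ai_d\,e\HH)_\p$, and on the further localisation of
that module at $x$.

This last localisation is non-zero. Indeed $e_l$ is non-zero on the Iwahori
invariants of an unramified principal series, and of an unramified twist of
the Steinberg representation. So the support of $e\HH$ contains every cuspidal
component, and in particular contains $x$. Since $\ai_d\subset\p$, Nakayama's
lemma applies.

A non-zero module on which $t$ is injective cannot be supported at $x$ alone.
So $\ai_d$ vanishes on a component $Z$ of $\Dbar(N,L)$ through $x$, which is
cuspidal as $\rho_x$ is irreducible. This component is unramified at the
primes of $L/d$ and outside $NLp$. For $l\mid d$ we have $\theta_l=0$ on $Z$.
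The classical cuspidal points of $Z$ cannot then be unramified at $l$, so $Z$
is special at $l$. Its conductor is given by \eqref{conductor}, and we finish
by undoing the twist.
\end{proof}

\section{Eisenstein points}

For an even character $\eta$ of finite order, consider the pairs $(\rho,U_p)$
\[
x_0(\eta)=(1\oplus\eta\epsilon,\ 1),\qquad
x_1(\eta)=(\epsilon^{-1}\oplus\eta,\ p),\qquad
x'(\eta)=(1\oplus\eta\epsilon^{-1},\ 1).
\]
The first is the ordinary Eisenstein system of weight zero. The other two are
the critical and ordinary Eisenstein systems of weight two. The slope of
$x_j(\eta)$ is $j$. In all three cases $\Sigma$ is the set of $l\ne p$ with
$\eta|_{G_l}=1$, and $\rho$ is a twist of $1\oplus\epsilon$ exactly when
$\eta=1$.

\begin{lemma}\label{classify}
Let $x$ be a point of an eigencurve with $\rho_x$ reducible and
$\Sigma(x)\neq\emptyset$. Then $x$ is a twist of $x_0(\eta)$, $x_1(\eta)$ or
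$x'(\eta)$ by a character of finite order unramified at $p$. No cuspidal
component contains a twist of $x'(\eta)$.
\end{lemma}

\begin{proof}
Crystalline Frobenius has the eigenvalue $U_p(x)$ on
$D_{\mathrm{cris}}(\rho_x|_{G_p})$ \cite{Ki,KPX}. So one summand of $\rho_x$
is $\chi\epsilon^{-m}$, where $\chi$ has finite order and is unramified at
$p$, and $U_p(x)=\chi(p)p^m$. Here $m\ge0$, as $U_p(x)$ is integral. A
$p$-adic character of $G_\Q$ which is trivial on some $G_l$ with $l\neq p$ has
finite order, since $l$ generates an open subgroup of $\Z_p^\times$. So the
other summand is $\chi\eta\epsilon^{-m\pm1}$ with $\eta$ of finite order, and
$\eta$ is even because $\rho_x$ is odd. One Hodge--Tate--Sen weight of
$\rho_x$ is zero. So either $m=0$, or $m=1$ and the sign is $+$. These are the
three cases.

At a twist $x\in D(M)$ of $x'(\eta)$ the control theorem applies. The
generalised eigenspace of $x$ in $H^1(\Gamma,\DD_\kappa)$ is then spanned by
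classes of Eisenstein series, and has dimension $\tau(M/N(\rho_x))$. By
\eqref{rank}, the Eisenstein component through $x$ accounts for all of it.
\end{proof}

In the rest of this section $N$ is the prime-to-$p$ part of the conductor of
$\eta$, and $L$ is a product of $r\ge0$ distinct primes $l\nmid Np$ with
$\eta(l)=1$. Let $n_j(L)$ be the local degree over weight space, at
$x_j(\eta)$, of the union of the cuspidal components of conductor $NL$. It is
zero if none of them passes through $x_j(\eta)$. We write $\mu$ for the
M\"obius function.

\begin{proposition}\label{parity}
If $\eta\neq1$, then $n_1(1)=n_0(1)+1$, and $n_1(L)=n_0(L)$ for $L>1$. If
$\eta=1$, then $n_1(L)=n_0(L)-\mu(L)$ for $L>1$.
\end{proposition}

\begin{proof}
Let $\kappa_j$ be the weight of $x_j(\eta)$, and let $m_j$ be the dimension of
its generalised eigenspace in $H^1(\Gamma,\DD_{\kappa_j})$. Exactly one
Eisenstein component passes through $x_0(\eta)$, and it has conductor $N$.
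None passes through $x_1(\eta)$. So \eqref{conductor} and \eqref{rank} give
\[
m_0=\tau(L)+2\sum_{d\mid L}\tau(L/d)n_0(d),\qquad
m_1=2\sum_{d\mid L}\tau(L/d)n_1(d).
\]
Differentiation is surjective on locally analytic functions on $\Z_p$, and its
kernel consists of the locally constant functions. Its transpose gives the
usual theta sequence (see \cite{PS,Be}), which on finite slope parts reads
\[
0\to H^0_{\mathrm{cl}}\to H^1(\Gamma,\DD_{\kappa_0})\otimes\det\to
H^1(\Gamma,\DD_{\kappa_1})\to H^1_{\mathrm{cl}}\to0 .
\]
The twist by $\det$ multiplies $T_q$ by $q$ and $U_p$ by $p$, so it carries
$x_0(\eta)$ to $x_1(\eta)$. The outer terms are the classical cohomology
groups in weight two, with the same tame level and with nebentypus at $p$
given by $\eta$. Let $h^i$ be the multiplicity of $x_1(\eta)$ in
$H^i_{\mathrm{cl}}$.

If $\eta\ne1$ then $h^0=0$. The Eisenstein series contributing to $h^1$ are
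spanned by the $f(dz)$ with $d\mid L$, where $f$ is the critical Eisenstein
series of tame level $N$. So $h^1=\tau(L)$. If $\eta=1$ then $h^0=1$. The
relevant series are now the sums $\sum_{d\mid L}c_d(E_2(dz)-E_2(pdz))$ which
are modular, that is, which satisfy $\sum c_d/d=0$. So $h^1=\tau(L)-1$.

Put $\delta=1$ if $\eta=1$ and $\delta=0$ otherwise. The equality
$m_1-m_0=h^1-h^0$ becomes
\[
\sum_{d\mid L}\tau(L/d)\bigl(n_1(d)-n_0(d)\bigr)=\tau(L)-\delta .
\]
This holds for every $L$, so it determines $n_1-n_0$. Since
$\sum_{d\mid L}\tau(L/d)\mu(d)=1$, the solution is $1-\delta$ for $L=1$ and
$-\delta\mu(L)$ for $L>1$.
\end{proof}

Let $B$ be the completed local ring of $\Dbar(N,L)$ at $x_0(\eta)$. It is
reduced, and finite flat over the completed local ring $R=E[[t]]$ of weight
space. We choose $t$ so that the universal weight is
$\kappa_0(z)\langle z\rangle^t$, where $\langle z\rangle^t=\exp(t\log_pz)$.
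The Eisenstein component gives a surjection $\varphi:B\to R$, with kernel $I$
say.

\begin{lemma}\label{generators}
The ideal $I$ is generated by elements $y_l$, one for each $l\mid L$, which
satisfy $\theta_ly_l=0$. In particular $n_0(1)=0$.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group over $\Q$ of the maximal extension unramified
outside $NLp\infty$. Fix $g_0\in I_p$ with $\eta\epsilon(g_0)\ne1$. The ring
$B[1/t]$ is a product of fields. Over it there is a semisimple representation
$(\rho_{ij})$ of $G$ with the given trace. All branches of $B$ are ordinary,
so by \cite{Wi} there is a $G_p$-stable unramified line on which $\Phi_p$ acts
by $U_p$. Choose a basis in which $g_0$ acts as $\mathrm{diag}(1,\det g_0)$.
Then $\rho_{21}$ vanishes on $G_p$, and $\rho_{11}|_{G_p}$ is that unramified
character.

Let $B_{12}$ and $B_{21}$ be the $B$-modules spanned by the values of
$\rho_{12}$ and $\rho_{21}$. We use the following facts from
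\cite[\S\S1.4--1.5]{BC}. These modules are finitely generated, and
$B_{12}B_{21}$ is an ideal of $B$. The functions $\rho_{11}$ and $\rho_{22}$
take values in $B$, and modulo $B_{12}B_{21}$ they are characters deforming
$1$ and $\eta\epsilon$. Composing a linear form with $\rho_{12}$ or
$\rho_{21}$ gives an extension, and this defines injections
\[
\Hom_B(B_{12},E)\hookrightarrow H^1(G,\eta^{-1}\epsilon^{-1}),\qquad
\Hom_B(B_{21},E)\hookrightarrow H^1(G,\eta\epsilon).
\]

First, $I=B_{12}B_{21}$. A deformation of the trivial character to an Artinian
$E$-algebra factors through the cyclotomic $\Z_p$-extension, so it is trivial
if it is unramified at $p$. Modulo $B_{12}B_{21}$ we therefore have
$\rho_{11}=1$, $U_p=1$ and $\rho_{22}=\det$, and $\det$ takes values in $R$.
So $R$ surjects onto $B/B_{12}B_{21}$. This ring in turn surjects onto $R$ by
$\varphi$, which gives the equality.

Next, $B_{12}$ is cyclic. We have $H^2(G,\eta\epsilon^2)=0$ by the theorem of
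Tate and Soul\'e \cite{So}. As $\eta\epsilon^2$ is even, the Euler
characteristic formula gives $H^1(G,\eta\epsilon^2)=0$. This character has no
invariants at any finite place, so Poitou--Tate duality gives
$H^2(G,\eta^{-1}\epsilon^{-1})=0$. As $\eta^{-1}\epsilon^{-1}$ is odd, its
$H^1$ has dimension one. Let $b_0$ be a generator of $B_{12}$.

Finally, $B_{21}$ is generated by the $\rho_{21}(\sigma_l)$ with $l\mid L$. A
linear form killing these elements gives a class in $H^1(G,\eta\epsilon)$
which is unramified at the primes of $L$ and trivial at $p$. The class is also
trivial at each $q\mid N$, since $\eta$ is ramified there and so
$H^1(G_q,\eta\epsilon)=0$. Let $F$ be the abelian field cut out by $\eta$. By
Kummer theory the class comes from an element of $\OO_F^\times\otimes E$ which
is trivial at all places above $p$. Leopoldt's conjecture holds for $F$
\cite{Br}, so the class is zero, and Nakayama's lemma gives the assertion.

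So the elements $y_l=b_0\rho_{21}(\sigma_l)$ generate $I$. On a branch which
is special at $l$ we have $\theta_l=0$. Any other branch is unramified at $l$
by \eqref{conductor}, and there $y_l=0$. Hence $\theta_ly_l=0$. If $L=1$ we
get $B=R$, so there is no cuspidal branch.
\end{proof}

\begin{lemma}\label{congruence}
If $\eta\ne1$, then $\varphi(\Ann_BI)\subset t^rR$.
\end{lemma}

\begin{proof}
For integers $k\ge3$ divisible by $p-1$ and by a large power of $p$, consider
the Eisenstein series
\[
\EE_k(z)=\tfrac12L_p(1-k,\eta)+
\sum_{n\ge1}\ \sum_{m\mid n,\ p\nmid m}\eta(m)m^{k-1}e^{2\pi inz}.
\]
These are the specialisations at $t=k$ of an overconvergent family $\EE$.
Since $\eta\neq1$, the function $L_p(s,\eta)$ is regular at $s=1$. So $\EE$
has no pole at $t=0$, by the $q$-expansion principle. Put
\[
\mathcal F(z)=\sum_{d\mid L}\mu(d)\EE(dz).
\]

We compute the constant terms of $\mathcal F$ at the cusps of the ordinary
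locus on which overconvergent forms are defined. These cusps are represented
by matrices $\gamma\in\mathrm{SL}_2(\Z)$ with first column $(a,c)$, where $c$
is divisible by a large power of $p$. The constant term of $\EE_k|\gamma$ is
$\frac12\eta(a)^{-1}L_p(1-k,\eta)$ if $N\mid c$, and is zero otherwise. For
$d\mid L$ put $d_1=\gcd(d,c)$ and $d_2=d/d_1$. Then
\[
\begin{pmatrix}d&0\\0&1\end{pmatrix}\gamma=
\gamma'\begin{pmatrix}d_1&*\\0&d_2\end{pmatrix},
\]
where $\gamma'\in\mathrm{SL}_2(\Z)$ has first column $(ad_2,c/d_1)$. As
$\eta(d_2)=1$, the constant term of $\EE_k(dz)|\gamma$ is $d_2^{-k}$ times
that of $\EE_k|\gamma$. Now sum over $d$ and interpolate in $k$. The constant
term of $\mathcal F$ is zero if $\gcd(c,L)>1$. Otherwise it is
$\prod_{l\mid L}(1-\langle l\rangle^{-t})$ times that of $\EE$. In either case
it is divisible by $t^r$.

Families of overconvergent forms are sections of a line bundle on an affinoid,
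so the constant term map is surjective. Hence
$\mathcal F\in\mathcal S+t^r\mathcal M$, where
$\mathcal S\subset\mathcal M$ are the completions at $x_0(\eta)$ of the
modules of cuspidal families and of all families. The Hecke algebra of
$\mathcal M$ is $B$, because an eigencurve formed without operators at the
tame level is already reduced \cite{Ch1}. An element $s\in\Ann_BI$ vanishes on
all cuspidal branches, so it kills $\mathcal S$. Thus
$\varphi(s)\mathcal F=s\mathcal F\in t^r\mathcal M$. The first Fourier
coefficient of $\mathcal F$ is $1$, so $t^r$ divides $\varphi(s)$.
\end{proof}

\begin{proposition}\label{weightzero}
If $\eta\ne1$ and $L>1$, then $n_0(L)\ge1$.
\end{proposition}

\begin{proof}
By Lemma \ref{generators}, sending $Y_l$ to $y_l$ defines a surjection
$R[[Y_l:l\mid L]]\to B$. Choose a lift $\Theta_l$ of each $\theta_l$. The
surjection factors through
\[
\widetilde B=R[[Y_l:l\mid L]]/(\Theta_lY_l:l\mid L).
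\]
Let $\widetilde I$ be the ideal of $\widetilde B$ generated by the $Y_l$. Then
\[
\widetilde I/\widetilde I^2=\bigoplus_{l\mid L}R/\varphi(\theta_l),\qquad
\varphi(\theta_l)=(1-\langle l\rangle^t)(1-l^{-2}\langle l\rangle^t).
\]
Since $\log_pl\ne0$, this module has length $r$. By Lemma \ref{congruence},
and because $B$ is reduced,
\[
\mathrm{length}_R\,\widetilde I/\widetilde I^2\le
\mathrm{length}_R\,R/\varphi(\Ann_BI)<\infty .
\]
The Wiles--Lenstra criterion \cite{Le} says that a surjection of augmented
complete local Noetherian $R$-algebras which satisfies this inequality, and
whose target is finite flat, is an isomorphism. So $\widetilde B=B$.

It follows that $B/(\theta_l:l\mid L)$ is the quotient of a power series ring
of dimension $r+1$ by $r$ non-units. It has positive dimension, so all the
$\theta_l$ vanish on some component of $\Dbar(N,L)$ through $x_0(\eta)$. This
component is cuspidal, since $\varphi(\theta_l)\ne0$. As in Proposition
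\ref{irreducible} it is special at every $l\mid L$, so its conductor is $NL$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\Sigma(x)$ is empty, any component through $x$ will do, by
\eqref{conductor}. So by Proposition \ref{irreducible}, Lemma \ref{classify}
and twisting, we may assume that $x=x_j(\eta)$. Put $L=\prod_{l\in\Delta}l$.
By \eqref{conductor} we need a component of conductor $NL$ through $x$. If
$j=0$ and $L=1$, take the Eisenstein component. In the other cases with
$\eta\ne1$, Propositions \ref{parity} and \ref{weightzero} give $n_j(L)\ge1$.
In the other cases with $\eta=1$, the hypothesis says that $\mu(L)=(-1)^j$. So
$L>1$, and Proposition \ref{parity} gives $n_j(L)=n_{1-j}(L)+1\ge1$.
\end{proof}

\section{Eigencurves of newforms}

We return to arbitrary $N$ and $L>1$. The set $D^0(N,L)^{\new}$ is Zariski
closed: locally it is the locus where a map of vector bundles, given by the
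traces and by the differences $T-T(x)$ for Hecke operators $T$, fails to be
injective. It therefore contains $Z(N,L)$. By Section \ref{components},
$Z(N,L)$ is the union of the irreducible components of $D(N,L)$ which are
special at every $l\mid L$. In particular it is equidimensional of dimension
$1$. Write $\bar x$ for the image in $\Dbar(N,L)$ of a point $x$ of $D(N,L)$.

\begin{lemma}\label{lift}
Let $x\in D^0(N,L)^{\new}$. For each $l\mid L$, the eigenvalues of
$\rho_x(\Phi_l)$ are $U_l(x)$ and $lU_l(x)$. If $\bar x$ lies on a component
$Z$ of $D(NL)$ which is special at every $l\mid L$, then $x\in Z(N,L)$.
\end{lemma}

\begin{proof}
On a form killed by both traces at $l$ we have $U_l=-w_l$, where $w_l$ is the
Atkin--Lehner operator, normalised so that $w_l^2=S_l$. So $U_l(x)^2=S_l(x)$.
The identities $\det(\Phi_l)=lS_l$ and $U_l^2-\tr(\Phi_l)U_l+lS_l=0$ hold at
classical points, hence on all of $D(N,L)$. This gives the first assertion.

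The determinant on $I_l$ is constant along $Z$, so $Z\subset\Dbar(N,L)$. Some
irreducible component of $D(N,L)$ maps onto $Z$. It is contained in $Z(N,L)$,
and it has a point $y$ above $\bar x$. The first assertion applies to both $x$
and $y$. Since $l^2\neq1$, it gives $U_l(y)=U_l(x)$ for every $l\mid L$. So
$y=x$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $x\in D^0(N,L)^{\new}$ and $l\mid L$. The group $I_l$ acts unipotently on
$\rho_x$. If it acts non-trivially, every component through $\bar x$ is
special at $l$. Otherwise $l\in\Sigma(x)$, by Lemma \ref{lift}. Let $\Delta$
be the set of primes of $L$ of the second kind. By Lemma \ref{classify},
$\bar x$ is not a twist of any $x'(\eta)$ when $\Delta\ne\emptyset$, and there
is nothing more to prove when $\Delta=\emptyset$. So Theorem B and Lemma
\ref{lift} show that $x\in Z(N,L)$, unless $\bar x$ is the twist of $x_j(1)$
by some character $\chi$ and $|\Delta|\not\equiv j\pmod2$.

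Suppose we are in that case. Then $\Sigma(x)$ contains every prime other than
$p$, and $\Delta$ contains every prime of $L$. If $N>1$, we add a prime
divisor of $N$ to $\Delta$. This corrects the parity, and the level $M$ in
Theorem B still divides $NL$. So again $x\in Z(N,L)$.

If $N=1$, then $\chi$ is unramified everywhere, so $\bar x=x_j(1)$. If $L$ is
prime, then $j=0$. The point $\bar x$ lies on a cuspidal component of $D(L)$,
and $n_0(1)=0$ by Lemma \ref{generators}. That component therefore has
conductor $L$, so it is special at $L$ by \eqref{conductor}, and
$x\in Z(1,L)$. If $L$ is composite, Lemma \ref{lift} gives $U_l(x)=l^{j-1}$,
and so $x=\xi_L$. This proves (1) and (2).

For (3), take $p=3$, $N=1$, $L=10$ and $\eta=1$. The even weights form a
single disc. By Hida's theory, the ordinary cuspidal families of tame level
$\Gamma_0(d)$ form a free module over the Iwasawa algebra of this disc, whose
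rank is the dimension of the ordinary part of $S_2(\Gamma_0(3d))$. The curves
$X_0(6)$ and $X_0(10)$ have genus $0$, while $X_0(15)$ has genus $1$ and
$X_0(30)$ has genus $3$. So all the forms concerned are new at $3$, hence
ordinary, and the part of conductor $10$ has rank $3-2\cdot1=1$. Thus
$n_0(10)\le1$. Proposition \ref{parity} gives $n_1(10)=n_0(10)-1$, so
$n_1(10)=0$ and $\xi_{10}\notin Z(1,10)$.

On the other hand, write $V_mf(z)=f(mz)$. Then $\xi_{10}$ is the eigensystem
of the classical form
\[
(1-V_3)(1-2V_2)(1-5V_5)E_2
\]
of level $30$. For $l=2$ and $l=5$ this form is $\pi_1^*f-\pi_2^*f$, where $f$
has level prime to $l$ and satisfies $T_lf=(l+1)f$ and $S_lf=f$. Its two
traces at $l$ are $\pm((l+1)f-T_lf)=0$. It has slope $1$, so it lies on a
cuspidal component. Hence $\xi_{10}\in D^0(1,10)^{\new}$, and it is isolated
there by (2).
\end{proof}

\begin{remark}
Let $N=1$ and let $L$ be composite. Suppose that $\xi_L$ lies above $x_j(1)$.
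Proposition \ref{parity} gives $n_j(L)=n_{1-j}(L)-1$. So $\xi_L$ lies outside
$Z(1,L)$ exactly when the image of $Z(1,L)$ in $D(L)$ is \'etale over weight
space at the other Eisenstein point $x_{1-j}(1)$. We do not know whether this
is always the case.
\end{remark}

\end{document}
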